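\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.2in]{geometry}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Taut strings and resonances of delta-potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev, Marzuola, and Wunsch
that the semiclassical resonances of $N$ weak delta-potentials on
$\mathbb R$ approach finitely many curves
$\Im z\sim-\gamma h\log(1/h)$. In place of a secular determinant and
its Newton polygon, we follow the ratio of the right-moving to the
left-moving wave, and compare its order of magnitude with the height of
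a string pulled taut through $N$ windows. The only possible values of
$2\gamma$ are the slopes of this string. There are therefore at most
$N-1$ of them, a bound previously known under a genericity assumption.
\end{abstract}

\maketitle

\section{Introduction}

A weak singularity in a potential reflects only a small part of an
incident wave, and repeated reflections between such singularities tend
to produce resonances along curves
\begin{equation}\label{e:curve}
\Im z\sim-\gamma h\log(1/h).
\end{equation}
For $N$ barriers $C_jh^{1+\beta_j}\delta(x-x_j)$ on the line, with
$\beta_j>0$, Datchev, Marzuola, and Wunsch \cite[Theorem~7]{DMW} proved
that resonances with $z=h^{o(1)}$ and $\Im z\ge-Mh\log(1/h)$ can
approach at most $2^{N-1}-1$ such curves, and that each $\gamma$ is a
positive quotient of signed sums of the exponents $\beta_j$ and of the
distances between poles. Their proof finds the form of a secular
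determinant of size $2N-2$ by two inductive cofactor expansions, and
then locates its zeros with a Newton polygon.

Brady \cite{Br} refined that calculation. Under a genericity assumption
on the $x_j$ and $\beta_j$, he showed that the values of $\gamma$
correspond to the intervals of a partition of $[x_1,x_N]$, that all of
them occur, and that the sharp bound on their number is $N-1$.
Cunningham \cite{Cu}, extending his work with Christiansen \cite{CC},
treated the parallel problem of bounded potentials with finitely many
jump-like singularities through the asymptotics of the scattering
determinant. He obtained a quadratic bound, and conjectured in
\cite[Section~1.2]{Cu} that Brady's bound holds in both settings with no
restriction on the parameters.

In this note we prove the theorem of \cite{DMW} from a scalar
recursion. Between the poles, the order of magnitude of the ratio of the
two traveling waves is a linear function of slope $2\gamma$. At $x_j$,
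apart from two borderline cases, it is moved to the nearest point of the
window $[-\beta_j,\beta_j]$ (Lemma~\ref{l:cross}). Comparing it with the
taut string through these windows shows that $2\gamma$ must be one of
the $N-1$ slopes of the string (Theorem~\ref{t:main}). The argument is
self-contained, and needs neither genericity nor a lower bound on
$\Im z$. In particular it proves the delta-potential case of
Cunningham's conjecture.

The tools are classical. Recursions for an amplitude ratio are standard
in the optics of layered media \cite{Pa}, taut strings are familiar in
optimization \cite{Da} and statistics \cite{DK}, and the comparison is
in the spirit of Sturm's. Orders of magnitude of amplitudes are already
compared directly in the treatment of three poles in
\cite[Theorem~3]{DMW}, and the idea of attaching values of $\gamma$ to
subintervals of $[x_1,x_N]$ is Brady's. What we add is the
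identification of these values with the slopes of a taut string, and the
proof by comparison.

\section{General setup}

We follow the notation of \cite{DMW}. Let
\[
P=-h^2\partial_x^2+\sum_{j=1}^N C_jh^{1+\beta_j}\delta(x-x_j),
\]
with $x_1<\dots<x_N$, $C_j\in\mathbb R\setminus\{0\}$, and $\beta_j>0$
all independent of $h$. For $z\ne0$ put
\[
\ell_j=x_{j+1}-x_j,\qquad \Upsilon_j=\frac{C_jh^{\beta_j}}{2iz}.
\]
On each component of $\mathbb R\setminus\{x_1,\dots,x_N\}$, a solution
of $(P-z^2)u=0$ splits as $u=u^++u^-$, where $u^\pm$ is a multiple of
$e^{\pm izx/h}$. The number $z$ is a \emph{resonance} if some solution
$u\not\equiv0$ has $u^+=0$ for $x<x_1$ and $u^-=0$ for $x>x_N$.

At $x_j$ the equation says that $u$ is continuous and that $h^2u'$ jumps
by $C_jh^{1+\beta_j}u(x_j)$. Since $hu'=iz(u^+-u^-)$, this means that
$u^\pm$ jumps by $\pm\Upsilon_ju(x_j)$, that is,
\[
\begin{pmatrix}u^+\\u^-\end{pmatrix}(x_j+)
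=\begin{pmatrix}1+\Upsilon_j&\Upsilon_j\\
-\Upsilon_j&1-\Upsilon_j\end{pmatrix}
\begin{pmatrix}u^+\\u^-\end{pmatrix}(x_j-).
\]
The matrix is invertible, so if $u\not\equiv0$ then $u^+$ and $u^-$
never vanish together, and $u^+/u^-$ is well defined in
$\mathbb C\cup\{\infty\}$. Let $a_j$ and $b_j$ be the values of this
ratio at $x_j-$ and $x_j+$. Then
\begin{equation}\label{e:cross}
b_j=\frac{(1+\Upsilon_j)a_j+\Upsilon_j}{1-\Upsilon_j-\Upsilon_ja_j},
\end{equation}
understood as a M\"obius transformation of $\mathbb C\cup\{\infty\}$,
and at a resonance
\begin{equation}\label{e:free}
a_1=0,\qquad a_{j+1}=e^{2i\ell_jz/h}\,b_j\quad(1\le j<N),\qquad
b_N=\infty.
\end{equation}

From now on $h$ runs through a sequence of positive numbers tending to
$0$. The \emph{order} of a sequence $f=f(h)$ in
$\mathbb C\cup\{\infty\}$ is
\[
\ord f=\lim_{h\to0}\frac{\log|f|}{\log(1/h)}\in[-\infty,\infty],
\]
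if the limit exists; by compactness it always does along a subsequence.
We consider resonances $z=z(h)\neq0$ with $z=h^{o(1)}$, which means that
$\ord z=0$ and implies that $\ord\Upsilon_j=-\beta_j$. Passing once to a
subsequence, we may assume that all of
\begin{equation}\label{e:orders}
p_j=\ord a_j,\qquad q_j=\ord b_j,\qquad
\gamma=\ord e^{iz/h}=\lim_{h\to0}\frac{-\Im z}{h\log(1/h)}
\end{equation}
exist in $[-\infty,\infty]$.

\section{One and two deltas}

The only estimate we need concerns the effect of a single pole.

\begin{lemma}\label{l:cross}
For each $j$ the following hold.
\begin{enumerate}
\item If $p_j<\beta_j$, then $q_j\le\max(p_j,-\beta_j)$.
If $p_j<-\beta_j$, then $q_j=-\beta_j$.
\item If $p_j>-\beta_j$, then $q_j\ge\min(p_j,\beta_j)$.
If $p_j>\beta_j$, then $q_j=\beta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p_j<\beta_j$, then $\Upsilon_ja_j\to0$, so the denominator in
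\eqref{e:cross} tends to $1$ and
\[
b_j=(1+o(1))\,a_j+(1+o(1))\,\Upsilon_j.
\]
The two summands have orders $p_j$ and $-\beta_j$, which gives (1).
Relation \eqref{e:cross} is preserved when $(a_j,b_j,\Upsilon_j)$ is
replaced by $(1/a_j,1/b_j,-\Upsilon_j)$. This reverses the signs of
$p_j$ and $q_j$, and so turns (1) into (2).
\end{proof}

At the two ends, \eqref{e:cross} and \eqref{e:free} give
$b_1=\Upsilon_1/(1-\Upsilon_1)$ and $a_N=(1-\Upsilon_N)/\Upsilon_N$, so
\begin{equation}\label{e:ends}
q_1=-\beta_1,\qquad p_N=\beta_N.
\end{equation}
For $N=1$ this is incompatible with $b_N=\infty$, and there are no
sequences of resonances with $z=h^{o(1)}$. For $N=2$, \eqref{e:free}
gives $\beta_2=-\beta_1+2\ell_1\gamma$, so that $2\gamma$ is the slope
of the segment from $(x_1,-\beta_1)$ to $(x_2,\beta_2)$.

\section{$N$ deltas}

Now let $N\ge2$ be arbitrary. We first describe the broken line which
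takes the place of this segment, and then compare the orders $p_j$ and
$q_j$ with it.

\subsection{Taut strings}

\begin{definition}\label{d:string}
Let $t=(t_1,\dots,t_N)$ minimize the energy
\[
E=\sum_{j=1}^{N-1}\ell_j\gamma_j^2,\qquad\text{where }\
\gamma_j=\frac{t_{j+1}-t_j}{2\ell_j},
\]
over the compact set given by $t_1=-\beta_1$, $t_N=\beta_N$, and
$|t_j|\le\beta_j$ for all $j$. The \emph{taut string} is the broken line
through the points $(x_j,t_j)$.
\end{definition}

The minimizer is unique by strict convexity, and the slopes $2\gamma_j$
depend only on the positions and exponents of the poles.
Figure~\ref{f:string} shows an example.

\begin{lemma}\label{l:string}
For $1<j<N$,
\begin{equation}\label{e:bend}
\gamma_{j-1}>\gamma_j\ \Longrightarrow\ t_j=-\beta_j,\qquad\quad
\gamma_{j-1}<\gamma_j\ \Longrightarrow\ t_j=\beta_j.
\end{equation}
Moreover, each of $\gamma_1,\dots,\gamma_{N-1}$ is positive and has the
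form
\begin{equation}\label{e:form}
\frac{\pm\beta_m\pm\beta_n}{2(\ell_m+\dots+\ell_{n-1})}
\end{equation}
for some $m<n$ and some choice of the two signs.
\end{lemma}

\begin{proof}
Since $\partial E/\partial t_j=\gamma_{j-1}-\gamma_j$, minimality gives
\eqref{e:bend}. Thus if a maximal straight piece of the string lies over
$[x_m,x_n]$, then $|t_m|=\beta_m$ and $|t_n|=\beta_n$, which gives
\eqref{e:form}. For a maximal piece of least slope, \eqref{e:bend} and
the endpoint conditions give $t_m=-\beta_m$ and $t_n=\beta_n$. Hence the
least slope is positive.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.6]
\draw[gray,->] (-0.7,0) -- (6.8,0) node[right,black] {$x$};
\foreach \pos/\bet/\ind in {0/2/1, 2/0.5/2, 5/0.5/3, 6/2/4}{
  \draw[very thick] (\pos,\bet) -- (\pos,2.8);
  \draw[very thick] (\pos,-\bet) -- (\pos,-2.8) node[below] {$x_{\ind}$};
}
\draw[blue,very thick,dashed] (0,-2) -- (2,-0.5) -- (5,0.5) -- (6,2);
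\node[left] at (0,-2) {$-\beta_1$};
\node[right] at (6,2) {$\beta_4$};
\end{tikzpicture}
\caption{The taut string (dashed) for $x=(0,2,5,6)$ and
$\beta=(2,\frac12,\frac12,2)$. The gap in the wall at $x_j$ is the
window $[-\beta_j,\beta_j]$.}
\label{f:string}
\end{figure}

\subsection{Analysis of the amplitude ratio}

\begin{theorem}\label{t:main}
Let $z=z(h)$ be resonances of $P$ along a sequence $h\to0$, with
$z=h^{o(1)}$. Then along a subsequence
\[
\Im z\sim-\gamma h\log(1/h),
\]
where $\gamma$ is one of the numbers $\gamma_1,\dots,\gamma_{N-1}$ of
Definition~\ref{d:string}. In particular there are at most $N-1$
possible values of $\gamma$, each positive and of the form
\eqref{e:form}.
\end{theorem}

\begin{proof}
Take the subsequence and the limits in \eqref{e:orders}. By
Lemma~\ref{l:string}, it is enough to show that $\gamma$ equals some
$\gamma_j$. Suppose it does not. We show by induction that, for
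$1\le j\le N-1$,
\begin{equation}\label{e:q}
q_j\le t_j\ \text{ if }\gamma<\gamma_j,\qquad\quad
q_j\ge t_j\ \text{ if }\gamma>\gamma_j.
\end{equation}
Note first that whenever \eqref{e:q} holds, taking orders in
\eqref{e:free} gives
\[
p_{j+1}-t_{j+1}=(q_j-t_j)+2\ell_j(\gamma-\gamma_j).
\]
The two terms on the right do not have opposite signs, so this is valid
even if they are infinite. Thus \eqref{e:q} implies
\begin{equation}\label{e:p}
p_{j+1}<t_{j+1}\ \text{ if }\gamma<\gamma_j,\qquad\quad
p_{j+1}>t_{j+1}\ \text{ if }\gamma>\gamma_j.
\end{equation}

For $j=1$, \eqref{e:q} holds because $q_1=-\beta_1=t_1$. For $1<j<N$ we
combine \eqref{e:p} for $j-1$ with \eqref{e:bend} and
Lemma~\ref{l:cross}:
\begin{itemize}
\item If $\gamma<\min(\gamma_{j-1},\gamma_j)$, then $p_j<t_j\le\beta_j$,
so $q_j\le\max(p_j,-\beta_j)\le t_j$.
\item If $\gamma>\max(\gamma_{j-1},\gamma_j)$, then
$p_j>t_j\ge-\beta_j$, so $q_j\ge\min(p_j,\beta_j)\ge t_j$.
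\item If $\gamma_{j-1}>\gamma>\gamma_j$, then $p_j<t_j=-\beta_j$, so
$q_j=t_j$.
\item If $\gamma_{j-1}<\gamma<\gamma_j$, then $p_j>t_j=\beta_j$, so
$q_j=t_j$.
\end{itemize}
This proves \eqref{e:q}. But now \eqref{e:p} for $j=N-1$ gives
$p_N\ne t_N=\beta_N$, contrary to \eqref{e:ends}.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} contains \cite[Theorem~7]{DMW}. That result assumes
in addition that $\Im z\ge-Mh\log(1/h)$, and concludes that $\gamma$ is
one of at most $2^{N-1}-1$ positive numbers of the form
\[
\frac{\sigma^+\cdot\beta-\sigma^-\cdot\beta}
{2(\alpha^+\cdot\ell-\alpha^-\cdot\ell)},\qquad
\sigma^\pm\in\{0,1,2\}^N,\quad\alpha^\pm\in\{0,1\}^{N-1}.
\]
We have $N-1\le2^{N-1}-1$, and \eqref{e:form} is of this form with
$\sigma^\pm\in\{0,1\}^N$ and $\alpha^-=0$. If some $C_j$ are allowed to
vanish, we discard those poles, noting that distances between the others
are still sums of consecutive original lengths $\ell_j$. If fewer than
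two poles remain, there is no sequence of resonances with $z=h^{o(1)}$.
\end{remark}

\section{Some examples and discussion}

By convexity of $E$, any $t$ satisfying the constraints of
Definition~\ref{d:string} and the conditions \eqref{e:bend} is the
minimizer, so the string is easy to find in examples. For $N=3$, the
chord from $(x_1,-\beta_1)$ to $(x_3,\beta_3)$ has height
$c=(\beta_3\ell_1-\beta_1\ell_2)/(\ell_1+\ell_2)$ at $x_2$, and $t_2$ is
the point of $[-\beta_2,\beta_2]$ nearest to $c$. If $|c|\le\beta_2$,
then $\gamma_1=\gamma_2=(\beta_1+\beta_3)/(2\ell_1+2\ell_2)$. If
$\pm c>\beta_2$, then
\[
\gamma_1=\frac{\beta_1\pm\beta_2}{2\ell_1},\qquad
\gamma_2=\frac{\beta_3\mp\beta_2}{2\ell_2}.
\]
These are the three cases of \cite[Theorem~3]{DMW}.

If all the $\beta_j$ are equal, the string is straight for every $N$,
and the only value is $\gamma=\beta_1/(x_N-x_1)$. This is the single
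curve seen numerically in \cite{DMW} and explained in \cite{Br}. The
parameters in Figure~\ref{f:string} are taken from \cite{Br}. They give
$(\gamma_1,\gamma_2,\gamma_3)=(\frac38,\frac16,\frac34)$, in agreement
with the slopes of the Newton polygon computed there.

The proof also shows why no genericity is needed. The leading terms in
the numerator of \eqref{e:cross} can cancel only if $p_j=-\beta_j$,
which may lower $q_j$; but the induction meets this value only when
$p_j<t_j$, and then uses only an upper bound on $q_j$. Cancellation in
the denominator, at $p_j=\beta_j$, is harmless for the symmetric reason.

Like \cite[Theorem~7]{DMW}, Theorem~\ref{t:main} restricts the curves
\eqref{e:curve} without constructing resonances on them. Existence is
proved in \cite{DMW} for two poles and for three equally spaced poles,
and in \cite{Br} for generic parameters, where it is also shown that the
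bound $N-1$ is attained. We have not addressed the case of Cunningham's
conjecture concerning bounded potentials.

\end{document}
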